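\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}

\title{Almost global smooth solutions to a two-phase mixture model\\ in two space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the long time behavior of the inviscid two-phase model of mixture theory for which Bianchini and Natalini proved local existence in the plane. Drag and reaction damp the relative motion of the phases, but every incompressible Euler flow is a solution, so the mean flow need not decay. We prove that in two space dimensions a perturbation of size $\eps$ of the equilibrium stays smooth for a time at least $e^{c/\eps}$. We also prove that it cannot break down, at any time, while the vorticities of the two phases stay below a fixed threshold. Neither result requires smallness of the vorticity gradients or of the Lipschitz norm of the velocities. The main tool is a paradifferential symmetrizer which gives estimates without loss of derivatives for sound waves traveling through two flows of merely bounded vorticity. In three dimensions, recent blow-up results for the Euler equations show that the lifespan can be of order $1/\eps$.
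\end{abstract}

\section{Introduction}

Let a mixture of a solid and a liquid phase fill $\R^d$, with volume fractions $B$ and $L=1-B$, velocities $v_S$ and $v_L$, and a common hydrostatic pressure $P$. We study the system
\begin{equation}\label{sys}
\begin{cases}
\partial_tB+\dv(Bv_S)=\Gamma(B),\\[2pt]
\partial_tv_S+v_S\cdot\nabla v_S+\dfrac{\gamma\nabla B}{B}+\nabla P=\dfrac{M+\Gamma(B)}{B}\,(v_L-v_S),\\[6pt]
\partial_tv_L+v_L\cdot\nabla v_L+\nabla P=\dfrac{M}{L}\,(v_S-v_L),\\[4pt]
\dv(Bv_S+Lv_L)=0.
\end{cases}
\end{equation}
Here $\gamma>0$ measures the excess stress of the solid, $M>0$ is the drag coefficient, and $\Gamma(B)=k_BB(\bar B-B)$ is the mass exchange, with $k_B>0$ and $0<\bar B<1$. This is the two-phase form of the biofilm model of Clarelli, Di Russo, Natalini and Ribot \cite{CDNR}, and a basic example among the models of mixture theory \cite{RT}.

In one space dimension the pressure can be eliminated, and Bianchini and Natalini \cite{BN1} proved that the equilibrium $B=\bar B$, $v_S=v_L=0$ is asymptotically stable. In \cite{BN2} they obtained local existence in two dimensions, by symmetrizing the Leray projection of the system. Local results for the related equations of two shallow layers under a rigid lid are in \cite{GLS,BR}. To our knowledge, no long time result for \eqref{sys} is available when $d\ge2$.

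The obstacle is the following. For every solution $w$ of the incompressible Euler equations,
\begin{equation}\label{euler}
B=\bar B,\qquad v_S=v_L=w
\end{equation}
solves \eqref{sys}. Thus the Shizuta--Kawashima condition \cite{SK} fails, and the global theory of partially dissipative systems \cite{HN,Yong,CD} does not apply. There are global results without that condition, such as \cite{BZ,QW,BN3}, but they require structural properties of the undamped modes or use their dispersion. Here the undamped modes carry the full Euler dynamics, which creates small scales \cite{KS,CZ}, and one cannot expect uniform bounds in $H^s$, $s>2$. The usual energy method needs $\|\nabla w\|_\infty$ to stay below the relaxation rate. For a planar Euler flow of size $\eps$ the general bound is $\|\nabla w\|_\infty\lesssim\eps e^{C\eps t}$, which guarantees this only up to times of order $\eps^{-1}\log(1/\eps)$. Afterwards the strain could amplify sound waves faster than the drag damps them, and produce shocks.

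We show that this does not happen. In two dimensions, a small perturbation of the equilibrium cannot break down as long as the vorticities stay below a fixed threshold in $L^2\cap L^\infty$, however large the strain becomes (Theorem \ref{threshold}). We then prove that, for data of size $\eps$, the vorticities remain small for a time $e^{c/\eps}$, and that the solution comes exponentially close to the states \eqref{euler} (Theorem \ref{main}). We do not prove global existence, and we do not know whether $e^{c/\eps}$ is optimal.

Bounded vorticity gives only log-Lipschitz velocities, and hyperbolic equations with such coefficients generally lose derivatives at a rate proportional to time \cite{CL,CDFM2}. A damping term cannot compensate for this loss. Corrected energies remove it for Zygmund coefficients depending on time only \cite{Tarama}, and in $H^{1/2}\times H^{-1/2}$ for Zygmund coefficients in all variables \cite{CDFM1}. We need more regularity, and we obtain it from the following observation. For each phase we control the divergence, the curl and the acceleration in the sup norm. In the plane, these determine the velocity gradient once we know the derivative of the velocity along a sound ray. Modulo bounded terms, the stretching of a wave vector is therefore an integral along the ray with respect to $dv_S$ and $dv_L$. As in Young's theory \cite{Young}, such an integral is controlled by H\"older norms. We turn this remark into a symmetrizer, built one dyadic scale at a time, in the spirit of paracontrolled calculus \cite{GIP}.

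The other ingredients adapt known ideas. The splitting into waves and transported vorticities is familiar for a single compressible fluid \cite{LS}; the low regularity results \cite{Z1,Z2} for that case assume at least one derivative of the vorticity. We remove rough quadratic sources by a normal form \cite{Shatah}, one for each phase. We freeze the coefficients on frequency dependent time intervals, as in \cite{BC,Tataru}. The decay of the relative velocity uses Yudovich's $L^p$ argument \cite{Yud}.

\subsection{Plan of the paper}
Section 2 contains the energy identities, a wave--transport formulation and a continuation criterion. The main results are stated and proved in Section 3. Section 4 shows that they have no almost global counterpart in three dimensions.

\section{General setting}

\subsection{Basic formulation}
Unless otherwise stated, $d=2$. We set
\[
b=B-\bar B,\quad v=(v_S,v_L),\quad U=(b,v),\quad w=Bv_S+Lv_L,\quad z=v_S-v_L.
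\]
For $\sigma\in\{S,L\}$ we write
\[
D_\sigma=\partial_t+v_\sigma\cdot\nabla,\qquad A_\sigma=D_\sigma v_\sigma,\qquad \delta_\sigma=\dv v_\sigma,\qquad \omega_\sigma=\curl v_\sigma,
\]
and $\omega=(\omega_S,\omega_L)$, with $\|\omega\|_\infty=\max_\sigma\|\omega_\sigma\|_\infty$. The drag rates are $\alpha_S=(M+\Gamma)/B$, $\alpha_L=M/L$ and $\kappa=\alpha_S+\alpha_L$. They are positive for $B$ near $\bar B$. We put $\kappa_0=\kappa(\bar B)>0$ and $\mu=-\Gamma'(\bar B)>0$.

Repeated coordinate indices are summed. We write $\|\cdot\|_p$ for the $L^p$ norm, $C^\rho_*=B^\rho_{\infty,\infty}$ for the H\"older--Zygmund spaces, and $\mathbb Q=\nabla\Delta^{-1}\dv$. Constants depend only on $\gamma,M,k_B,\bar B$, except in Proposition \ref{cont}, where they also depend on $s$.

\begin{definition}
Let $s\ge3$ be an integer. A classical solution on $[0,T]$ is a solution of \eqref{sys} with $0<B<1$, $U\in C([0,T];H^s)\cap C^1([0,T];H^{s-1})$ and $\nabla P\in C([0,T];L^2)$. An initial datum $U_0\in H^s$ is admissible if $\dv w_0=0$.
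\end{definition}

We use the local theory of \cite[Theorems 3.1--3.3]{BN2} in the following form. \emph{There is $\eta_0>0$ such that every admissible $U_0\in H^s$ with $\|U_0\|_\infty\le\eta_0$ generates a unique classical solution with $\|U\|_\infty\le2\eta_0$, on a time interval whose length depends only on $\|U_0\|_{H^s}$.} We may take $\eta_0$ as small as we wish. The lifespan $T^*$ is the supremum of the times up to which such a solution exists.

The liquid fraction satisfies $\partial_tL+\dv(Lv_L)=-\Gamma$. Adding the momentum balances of the two phases gives
\begin{equation}\label{weq}
\partial_tw+w\cdot\nabla w+\dv(BL\,z\otimes z)+\nabla(P+\gamma B)=0,\qquad \dv w=0.
\end{equation}
With $\Phi(B)=B\log(B/\bar B)-b$, define
\[
\cE=\int\tfrac12BL|z|^2+\gamma\Phi(B),\qquad
\mathcal D=\int\big(M+\tfrac12\Gamma\big)|z|^2-\gamma\Gamma\log(B/\bar B).
\]

\begin{lemma}
Classical solutions in dimension two or three satisfy
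\begin{equation}\label{energy}
\frac{d}{dt}\Big(\cE+\tfrac12\|w\|_2^2\Big)=-\mathcal D,\qquad
\frac{d\cE}{dt}+\mathcal D=-\int BL\,z\otimes z:\nabla w.
\end{equation}
\end{lemma}

\begin{proof}
Multiply the velocity equations by $Bv_S$ and $Lv_L$, and use the mass balances. Since $\dv w=0$, the pressure drops out, and
\[
\frac d{dt}\int\tfrac12\big(B|v_S|^2+L|v_L|^2\big)=\int\gamma b\,\delta_S-\big(M+\tfrac12\Gamma\big)|z|^2,\qquad
\frac d{dt}\int\Phi(B)=\int\Gamma\log(B/\bar B)-b\,\delta_S.
\]
The first identity follows because $B|v_S|^2+L|v_L|^2=|w|^2+BL|z|^2$. For the second, subtract the energy identity of \eqref{weq}.
\end{proof}

For $\|U\|_\infty\le2\eta_0$ we deduce, with some $c_0>0$,
\begin{equation}\label{L2}
\cE\simeq\|b\|_2^2+\|z\|_2^2,\qquad \mathcal D\ge c_0\cE,\qquad \|U(t)\|_2\lesssim\|U_0\|_2.
\end{equation}

\subsection{A wave--transport formulation}
Our acoustic variables are
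\[
n=\nabla B,\qquad \delta=\dv z,\qquad Y=(n,\delta).
\]
Since $v_S=w+Lz$ and $v_L=w-Bz$,
\begin{equation}\label{divs}
\delta_S=\dv(Lz)=L\delta-z\cdot n,\qquad \delta_L=-\dv(Bz)=-B\delta-z\cdot n.
\end{equation}
The mass balances read $D_SB=\Gamma-B\delta_S$ and $D_LB=\Gamma+L\delta_L$. With $n\wedge z=n_1z_2-n_2z_1$, the curl of the velocity equations is
\begin{equation}\label{vort}
\begin{aligned}
D_S\omega_S+\alpha_S(\omega_S-\omega_L)&=-\delta_S\omega_S-\alpha_S'\,n\wedge z,\\
D_L\omega_L+\alpha_L(\omega_L-\omega_S)&=-\delta_L\omega_L+\alpha_L'\,n\wedge z.
\end{aligned}
\end{equation}

To find the equations for $Y$, set
\[
u=Lv_S+Bv_L,\qquad D=\partial_t+u\cdot\nabla,\qquad G=\frac\gamma BI-z\otimes z,
\]
so that $D_S=D+Bz\cdot\nabla$ and $D_L=D-Lz\cdot\nabla$. Introduce the quadratic terms
\[
(N_\sigma)_i=\partial_iv_\sigma^l\,n_l,\qquad Q_\sigma=\partial_iv_\sigma^l\,\partial_lv_\sigma^i,\qquad Z_\sigma=(N_\sigma,Q_\sigma).
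\]
We have $DB=LD_SB+BD_LB=\Gamma-BL\delta$. By \eqref{divs}, we also have
\[
D_S\delta_S-D_L\delta_L=D\delta-z\cdot\nabla(z\cdot n)-\delta\,z\cdot n.
\]
Taking the gradient of the first relation, and the divergence of the difference of the velocity equations, we get
\begin{align*}
Dn+BL\nabla\delta&=\Gamma'n-LN_S-BN_L+(z\cdot n)n-(1-2B)\delta n,\\
D\delta+G:\nabla n&=-\kappa\delta+z\cdot(N_S-N_L)-Q_S+Q_L+(\delta-\kappa')\,z\cdot n+\gamma|n|^2/B^2.
\end{align*}
The pressure has disappeared. In compact form,
\begin{equation}\label{Y}
\partial_tY+\cA^i(U)\partial_iY+\Lambda Y=\sum_\sigma C_\sigma(U)Z_\sigma+R_0,\qquad \Lambda=\operatorname{diag}(\mu,\mu,\kappa_0).
\end{equation}
Here $R_0$ is a sum of terms $f(U)Y$ with $f(0)=0$ and of terms $f(U)[Y,Y]$. All coefficients are real analytic, and
\[
\cA(\xi)=\cA^i\xi_i=(u\cdot\xi)I+\begin{pmatrix}0&BL\,\xi\\ (G\xi)^T&0\end{pmatrix}.
\]
For small $U$ the matrix $G$ is positive definite, and $\mathcal S=\operatorname{diag}(G/(BL),1)$ symmetrizes $\cA$. With $\Omega=(BL\,\xi\cdot G\xi)^{1/2}$, the acoustic eigenvalues and their left and right eigenvectors are
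\begin{equation}\label{eig}
H_\pm=u\cdot\xi\pm\Omega,\qquad \ell_\pm=\big(\pm(G\xi)^T/\Omega,\ 1\big),\qquad e_\pm=\tfrac12\big(\pm BL\,\xi^T/\Omega,\ 1\big)^T.
\end{equation}
The matrix $e_+\ell_++e_-\ell_-$ is the identity on vectors whose $n$-component is parallel to $\xi$. Moreover, $\ell_\pm\Lambda=\frac{\kappa_0+\mu}2\ell_\pm+\frac{\kappa_0-\mu}2\ell_\mp$. We denote by $\Lambda_0$ the corresponding symmetric $2\times2$ matrix, whose eigenvalues are $\kappa_0$ and $\mu$.

\begin{proposition}\label{cont}
Let $T\le T^*$ be finite. If $\|U\|_\infty\le\eta_0$ on $[0,T)$ and $\int_0^T(\|\omega\|_\infty+\|Y\|_\infty)\,dt<\infty$, then $T<T^*$.
\end{proposition}

\begin{proof}
Let
\[
E_s=\cE+\tfrac12\|w\|_2^2+\|\omega\|_{H^{s-1}}^2+\sum_{|\alpha|\le s-1}\int\mathcal S\,\partial^\alpha Y\cdot\partial^\alpha Y.
\]
This quantity controls $b$ and $z$ in $H^s$. By \eqref{divs} it controls $\delta_\sigma$ in $H^{s-1}$, and so $E_s\simeq\|U\|_{H^s}^2$.

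The equations \eqref{vort} and \eqref{Y} form a symmetrizable hyperbolic system for $(\omega,Y)$. Its coefficients depend on $U$, and its zero order terms are linear or quadratic in $\nabla U$. The symmetrizer depends only on $(B,z)$, whose time derivatives do not involve $P$. The Moser and Gagliardo--Nirenberg inequalities therefore give $E_s'\lesssim(1+\|\nabla U\|_\infty)E_s$.

The logarithmic div--curl inequality and \eqref{divs} give
\[
\|\nabla U\|_\infty\lesssim1+\|U\|_2+(\|\omega\|_\infty+\|Y\|_\infty)\log(e+E_s).
\]
Hence $E_s$ is bounded on $[0,T)$, and the local theory extends the solution.
\end{proof}

\section{Main result}

Fix
\[
r=\tfrac{99}{100},\qquad \beta=\tfrac1{50},\qquad\text{so that}\qquad 1-r<\beta<r-\tfrac{17}{18}.
\]
We measure solutions by
\[
\cN(t)=\|U\|_2+\|\omega\|_{L^2\cap L^\infty}+\|Y\|_{H^r},\qquad \cK(t)=\cN(t)+\|Y\|_{C_*^\beta},
\]
and we put $\eps=\cN(0)$. Then $\eps\lesssim\|U_0\|_{H^3}$, but $\eps$ controls neither $\nabla\omega_0$ nor $\|\nabla v_0\|_\infty$.

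\begin{theorem}[Almost global existence]\label{main}
There are $\eps_0,c,C>0$ with the following property. Let $U_0\in H^s(\R^2)$, $s\ge3$, be admissible, with $0<\eps\le\eps_0$, and let $\varpi=\|\omega_0\|_\infty+\eps^2$. Then
\[
T^*>e^{c/\varpi}\ge e^{c/(2\eps)}.
\]
For $0\le t\le e^{c/\varpi}$ we have $\cN(t)\le C\eps$, $\|\omega(t)\|_\infty\le C\varpi$ and
\begin{equation}\label{decay}
\|(B-\bar B,\ v_S-v_L)(t)\|_{L^2\cap L^\infty}\le C\big(\eps e^{-ct}+e^{-c/\varpi}\big).
\end{equation}
The constants do not depend on $s$ or on $\|U_0\|_{H^s}$.
\end{theorem}

For irrotational data the lifespan is thus at least $e^{c/\eps^2}$. By \eqref{weq} and \eqref{decay}, the mean velocity solves the Euler equations up to a stress which becomes exponentially small. The proof rests on the next result, which has no restriction on time.

\begin{theorem}[Vorticity threshold]\label{threshold}
There are $\eps_*,C>0$ with the following property. Let $U_0\in H^s(\R^2)$, $s\ge3$, be admissible, with $\eps\le\eps_*$. Let $T\le T^*$, and assume that $\nu=\sup_{t<T}\|\omega(t)\|_{L^2\cap L^\infty}\le\eps_*$. Then
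\[
\sup_{t<T}\cN(t)+\sup_I\|\cK\|_{L^6(I)}\le C(\eps+\nu),
\]
where $I$ ranges over the subintervals of $[0,T)$ of length at most one. If $T$ is finite, then $T<T^*$.
\end{theorem}

In Sections 3.1--3.5 we work on a time interval $[0,T]$ where $\cN\le\eps_1$, with $\eps_1$ small, and we write $\bar\cN=\sup_{[0,T]}\cN$. Let $\chi$ be a smooth radial cutoff, equal to $1$ for $|\xi|\le1.1$ and to $0$ for $|\xi|\ge1.9$. We use the Littlewood--Paley operators $\Pi_j=\chi(2^{-j}D_x)$ for $j\ge0$, $\Pi_j=0$ for $j<0$, and $\Delta_j=\Pi_j-\Pi_{j-1}$, with symbol $\varphi_j$. Standard product and composition estimates can be found in \cite{BCD}.

\subsection{Preliminary bounds}

\begin{lemma}\label{basic}
For $2\le p\le200$,
\begin{gather}
\|U\|_{C_*^r}+\|\nabla U\|_p+\|\partial_tU\|_p\lesssim\cN,\label{b1}\\
\|U\|_{C^1_*}+\|\partial_tU\|_{C^0_*}+\|\delta_\sigma\|_{C_*^\beta}+\|\partial_tB\|_\infty+\|A_\sigma\|_\infty\lesssim\cK.\label{b2}
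\end{gather}
Moreover, if $h$ is $A_\sigma$ or $D_\sigma B$, then $\|h\|_{H^r}\lesssim\cN$ and
\begin{equation}\label{h}
h=f_1(U)Y+\mathbb Q(f_2(U)Y)+h_1,\qquad \|h_1\|_{H^1\cap L^\infty}\lesssim\cN,
\end{equation}
with analytic $f_1,f_2$, and $f_2=0$ for $D_\sigma B$.
\end{lemma}

\begin{proof}
Since $H^r\subset L^p$, the div--curl estimate bounds $b$ and $z$ in $W^{1,p}$. Then \eqref{divs} bounds $\delta_\sigma$, hence $\nabla v_\sigma$, in $L^p$, and $W^{1,200}\subset C^r_*$. For smooth $f$, multiplication by $f(U)-f(0)$ has norm $O(\cN)$ on $L^2$, $H^1$ and $C^\beta_*$, hence also on $H^r$. This bounds $\delta_\sigma$ in $C_*^\beta$. The bound in $C_*^1$ follows from $\|\Delta_jv_\sigma\|_\infty\lesssim2^{-j}(\|\omega_\sigma\|_\infty+\|\delta_\sigma\|_\infty)$ for $j\ge1$.

For $D_\sigma B$, formula \eqref{h} follows from \eqref{divs}. For $A_\sigma$ we compute the pressure from \eqref{weq}:
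\[
\nabla P=-\gamma n-\mathbb Q\big(z\dv(BLz)+BL\delta z\big)-J,\qquad
J=\mathbb Q\big(w\cdot\nabla w+BL(z\cdot\nabla z-\delta z)\big).
\]
The second derivatives cancel in
\[
\dv J=\partial_iw^l\partial_lw^i+\partial_l(BLz^i)\partial_iz^l-\delta\dv(BLz).
\]
Thus $\|J\|_2+\|\nabla J\|_{L^2\cap L^4}\lesssim\cN^2$, which proves \eqref{h}. As $\mathbb Q$ maps $L^2\cap C_*^\beta$ to $L^\infty$, we obtain $\|h\|_{H^r}+\|h\|_p\lesssim\cN$ and $\|h\|_\infty\lesssim\cK$. The time derivatives are estimated from $\partial_t=D_\sigma-v_\sigma\cdot\nabla$ and $C^r_*\cdot C_*^0\subset C_*^0$.
\end{proof}

In particular,
\begin{equation}\label{ZR}
\|Z_\sigma\|_{L^2\cap L^4}+\|R_0\|_4\lesssim\cN^2,\qquad \|R_0\|_{H^r}\lesssim\cK\cN.
\end{equation}
Also, \eqref{b1} gives $\|\Pi_j\partial_tU\|_\infty\lesssim2^{j(1-r)}\cN$ and $\|U-\Pi_jU\|_\infty\lesssim2^{-jr}\cN$. Hence $U$ is $r$-H\"older continuous in $(t,x)$.

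\subsection{A dispersive estimate}

\begin{lemma}\label{strich}
If $I\subset[0,T]$ has length at most one, then $\|\cK\|_{L^6(I)}\lesssim\bar\cN$.
\end{lemma}

\begin{proof}
Let $\lambda=2^j$ and $Y_j=\Delta_jY=(n_j,\delta_j)$. It suffices to prove
\begin{equation}\label{st}
\|Y_j\|_{L^6(I;L^\infty)}\lesssim\lambda^{17/18-r}\bar\cN
\end{equation}
for large $j$, because $\beta+17/18<r$. An integration by parts in the kernel of the commutator gives
\[
\|[\cA^i,\Delta_j]\partial_iY\|_4\lesssim\lambda^{1-r}\|Y\|_4+\|\nabla U\|_8\|Y\|_8.
\]
Hence, by \eqref{Y} and \eqref{ZR}, $\partial_tY_j+\cA^i\partial_iY_j=F_j$ with $\|F_j\|_4\lesssim\lambda^{1-r}\bar\cN$.

Put $\tau=\lambda^{-2/3}$, and let $I'\subset I$ be an interval of length at most $\tau$, starting at $t_0$. Choose a Schwartz function $\zeta$ with spectrum in the unit ball and $|\zeta|\ge1$ on $[-1,1]^2$. For $y\in\tau\mathbb Z^2$, let $\zeta_y=\zeta((x-y)/\tau)$ and $\cA_y^i=\cA^i(U(t_0,y))$. The function $\zeta_yY_j$ has spectrum in $|\xi|\simeq\lambda$, and
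\[
f_y:=(\partial_t+\cA_y^i\partial_i)(\zeta_yY_j)=\zeta_yF_j+\zeta_y(\cA_y^i-\cA^i)\partial_iY_j+\cA_y^i(\partial_i\zeta_y)Y_j.
\]
We estimate the three terms in $\ell^6_yL^2_x$, for $t\in I'$. For the first we use H\"older's inequality and $\ell^4\subset\ell^6$. For the others we use $\ell^2\subset\ell^6$ and $|\cA_y^i-\cA^i|\lesssim(\tau+|x-y|)^r$. This gives
\[
\|f_y\|_{\ell^6L^2}\lesssim\big(\tau^{1/2}\lambda^{1-r}+\tau^r\lambda^{1-r}+\tau^{-1}\lambda^{-r}\big)\bar\cN\lesssim\tau^{-1}\lambda^{-r}\bar\cN.
\]

Decompose $\zeta_yY_j$ by means of the projectors $e_\pm\ell_\pm$ frozen at $U(t_0,y)$. After a Galilean and a linear change of variables, the two acoustic components solve the standard half-wave equations. For $f$ with spectrum in $|\xi|\simeq\lambda$, the estimate of Strichartz \cite{Str} is $\|e^{\pm it|D_x|}f\|_{L^6(\R\times\R^2)}\lesssim\lambda^{1/2}\|f\|_2$. Together with Bernstein's inequality, it bounds these components in $L^6(I';L^\infty)$ by
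\[
C\lambda^{5/6}\Big(\|\zeta_yY_j(t_0)\|_2+\int_{I'}\|f_y\|_2\,dt\Big).
\]
The $\ell^6$ norm of this sequence is $O(\lambda^{5/6-r}\bar\cN)$. The third component is a Fourier multiplier of degree $-1$ applied to $\curl(\zeta_yn_j)=\nabla\zeta_y\wedge n_j$. Its norm in $\ell^6_yL^\infty_x$ is $O(\tau^{-1}\lambda^{-r}\bar\cN)$, which is smaller.

Since $\|Y_j\|_\infty^6\le\sum_y\|\zeta_yY_j\|_\infty^6$, we get $\|Y_j\|_{L^6(I';L^\infty)}\lesssim\lambda^{5/6-r}\bar\cN$. Summing over $O(1/\tau)$ intervals costs a factor $\tau^{-1/6}=\lambda^{1/9}$, and \eqref{st} follows.
\end{proof}

\subsection{Symbolic calculus in the Zygmund class}
Let $a(x,\xi)$ be smooth and positively homogeneous of degree $m$ in $\xi\ne0$. We denote by $|a|_\rho$ and $|a|_{L^\infty}$ the suprema, over $|\xi|=1$, of the $C_*^\rho$ and $L^\infty$ norms of a fixed, large number of its $\xi$-derivatives. Set
\[
a^\flat=\sum_{j\ge6}(\Pi_{j-6}a)\,\varphi_j(\xi),\qquad T_a=a^\flat(x,D_x).
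\]
An operator has order $m$ if it maps $H^{s'+m}$ to $H^{s'}$ for every real $s'$; we use only a bounded range of $s'$. We need the usual calculus \cite[Chapters 4--6]{Met} at some integer values of the regularity, so we include the verification.

\begin{lemma}\label{calc}
Let $a,a'$ have degrees $m,m'$, and let $0<\rho<1$.
\begin{enumerate}
\item[(a)] $T_a$ has order $m$, with norm $\lesssim|a|_{L^\infty}$. For $\eta>0$, it has order $m+\eta$, with norm $\lesssim|a|_{-\eta}$.
\item[(b)] $T_aT_{a'}-T_{aa'}$ has order $m+m'-\rho$, with norm $\lesssim|a|_\rho|a'|_\rho$.
\item[(c)] $T_aT_{a'}-T_{aa'}+iT_{\partial_\xi a\cdot\partial_xa'}$ has order $m+m'-1$, with norm $\lesssim|a|_1|a'|_1$. If $a$ is real and scalar, $T_a^*-T_a+iT_{\partial_\xi\cdot\partial_xa}$ has order $m-1$, with norm $\lesssim|a|_1$.
\item[(d)] $T_aT_{a'}-T_{aa'}$ and $T_{a'}T_a-T_{a'a}$ have order $m+m'$, with norm $\lesssim|a|_\rho|a'|_0$.
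\item[(e)] If $a=a(x)$ and $-1<s'<0$, then $\|(a-T_a)f\|_{H^{s'+1}}\lesssim\|a\|_{C^1_*}\|f\|_{H^{s'}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Sigma^m$ be the class of symbols which vanish for $|\xi|\le1$, have $x$-spectrum in the ball of radius $|\xi|/4$, and whose $\xi$-derivatives of order $k$ are $O(|\xi|^{m-k})$. Such symbols define operators of order $m$ \cite[Chapter 4]{Met}. This gives (a).

The symbols $a^\flat$ have $x$-spectrum in the ball of radius $|\xi|/16$. Suppose $a^\flat\in\Sigma^{m_1}$. The symbol of $T_aT_{a'}$ is $\int K(x,y,\xi)\,a'^\flat(x-y,\xi)\,dy$, where $K$ is the inverse Fourier transform in $\xi'$ of $a^\flat(x,\xi+\xi')\chi(8\xi'/|\xi|)$. Thus
\[
|\partial_\xi^\alpha K|\lesssim|\xi|^{m_1+2-|\alpha|}(1+|\xi||y|)^{-5}.
\]
If $\nabla_x^la'^\flat\in\Sigma^{m_2}$, with $l=1$ or $2$, Taylor's formula in $y$ shows that this symbol equals
\[
\sum_{|\alpha|<l}(-i)^{|\alpha|}\partial_\xi^\alpha a^\flat\,\partial_x^\alpha a'^\flat\quad\text{modulo }\Sigma^{m_1+m_2-l}.
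\]
For real $a$, the symbol of $T_a^*$ is $(2\pi)^{-2}\iint e^{-iy\cdot\xi'}a^\flat(x-y,\xi-\xi')\chi(8\xi'/|\xi|)\,d\xi'dy$. In the same way, it equals $a^\flat-i\partial_\xi\cdot\partial_xa^\flat$ modulo $\Sigma^{m_2-2}$ if $\nabla_x^2a^\flat\in\Sigma^{m_2}$.

If $a\in C_*^\varrho$, then $\nabla_x^la^\flat\in\Sigma^{m+l-\varrho}$ for every integer $l>\varrho$. We use $l=1$ for (b) and (d), and $l=2$ for (c). For $T_{a'}T_a$ in (d) we also use $a'^\flat\in\Sigma^{m'+\rho}$. In each case the Taylor remainder has the required order.

It remains to commute $\flat$ with products and with $\partial_\xi$. For $\varrho>0$, the space $C_*^\varrho$ is an algebra and $\|a-\Pi_ja\|_\infty\lesssim2^{-j\varrho}|a|_\varrho$. Hence $a^\flat a'^\flat-(aa')^\flat\in\Sigma^{m+m'-\varrho}$ when $a,a'\in C_*^\varrho$. When $a\in C_*^\rho$ and $a'\in C_*^0$, we write
\[
\Pi_ja\,\Pi_ja'-\Pi_j(aa')=(\Pi_ja-a)\Pi_ja'+\sum_{k\le j+3}[a,\Pi_j]\Delta_ka'-\sum_{k>j+3}\Pi_j\big((a-\Pi_{k-3}a)\Delta_ka'\big).
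\]
This is $O((j+1)2^{-j\rho})$. A bounded shift of $j$ changes $\Pi_ja'$ and $\Pi_j(aa')$ by $O(1)$, so $a^\flat a'^\flat-(aa')^\flat\in\Sigma^{m+m'}$. Finally, $\sum_j\partial_\xi\varphi_j=0$ gives $\partial_\xi a^\flat-(\partial_\xi a)^\flat\in\Sigma^{m-1-\varrho}$ for $a\in C_*^\varrho$ and $\varrho=0,1$. These facts prove (b)--(d).

For (e), we have
\begin{equation}\label{para}
(a-T_a)f=\sum_{j\ge0}\Delta_ja\ \Pi_{j+5}f.
\end{equation}
The $j$-th term has spectrum in a ball of radius $O(2^j)$. Since $s'<0$, its $L^2$ norm is at most $c_j2^{-j(s'+1)}\|a\|_{C_*^1}\|f\|_{H^{s'}}$, with $(c_j)\in\ell^2$. Since $s'+1>0$, the sum converges in $H^{s'+1}$.
\end{proof}

\subsection{Diagonalization}
A \emph{coefficient} is a symbol $f(U,\xi)$, homogeneous in $\xi$, where $f$ is a fixed function, possibly complex or matrix valued, which is real analytic for small $U$ and $\xi\ne0$. A \emph{strain symbol} is a finite sum of terms $f(U,\xi)\,\partial_iv_\sigma^l$, with coefficients of one degree. By Lemma \ref{basic} and the inclusion $L^{200}\subset C_*^{r-1}$, coefficients $f$ and strain symbols $g$ satisfy
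\begin{equation}\label{sym}
|f-f(0,\cdot)|_r+|g|_{r-1}\lesssim\cN,\qquad |f-f(0,\cdot)|_1+|g|_0\lesssim\cK.
\end{equation}
Since $\partial_tv_\sigma=A_\sigma-v_\sigma\cdot\nabla v_\sigma$, each first derivative of a coefficient in $t$ or $x$ is a strain symbol plus a symbol with $|\cdot|_{L^\infty}\lesssim\cK$.

We denote by $R$ any function such that
\[
\|R\|_{H^r}\lesssim\cR:=(\cK+\cK^2)\cN+\|U\|_2.
\]
When we apply Lemma \ref{calc} to coefficients, we split off their values at $U=0$. The errors involving only these values are Fourier multipliers with bounded support. They are controlled by $H^{-1}$ norms, such as $\|Y\|_{H^{-1}}\lesssim\|U\|_2$. The other errors carry a factor $\cN$ in (b), and a factor $\cK+\cK^2$ in (c) and (e).

The terms $Z_\sigma$ are too rough to be remainders. However, each of them is nearly transported by its own phase.

\begin{lemma}\label{Z}
There is a strain symbol $g$ of degree one such that
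\[
\partial_tZ_\sigma+iT_{v_\sigma\cdot\xi}Z_\sigma=T_gY+R',\qquad \|R'\|_{H^{r-1}}\lesssim(\cK+\cK^2)\cN.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{calc}(a),(e) and \eqref{ZR}, the difference
\[
(v_\sigma^l-T_{v_\sigma^l})\partial_lZ_\sigma=\partial_l\big((v_\sigma^l-T_{v_\sigma^l})Z_\sigma\big)-(\delta_\sigma-T_{\delta_\sigma})Z_\sigma
\]
can be put into $R'$. So we only have to study $D_\sigma Z_\sigma$. Up to terms cubic in $\nabla U$, which are $O(\cN^3)$ in $L^2$,
\[
D_\sigma Q_\sigma=2\,\partial_iv_\sigma^l\,\partial_lA_\sigma^i,\qquad
D_\sigma(N_\sigma)_i=n_l\,\partial_iA_\sigma^l+\partial_iv_\sigma^l\,\partial_lD_\sigma B.
\]
Since $\beta>1-r$, we have $\|n_l\partial_iA_\sigma^l\|_{H^{r-1}}\lesssim\|n\|_{C_*^\beta}\|A_\sigma\|_{H^r}\lesssim\cK\cN$.

The other terms have the form $\partial_iv_\sigma^l\,\partial_lh$, where $h$ is $D_\sigma B$ or a component of $A_\sigma$. Put $h^{(j)}=(\Pi_{j+5}-\Pi_{j-4})h$. By \eqref{para},
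\[
(\partial_iv_\sigma^l-T_{\partial_iv_\sigma^l})\partial_lh=\sum_j\Delta_j\partial_iv_\sigma^l\ \Pi_{j-4}\partial_lh
+\partial_l\sum_j\Delta_j\partial_iv_\sigma^l\ h^{(j)}-\sum_j\Delta_j\partial_i\delta_\sigma\ h^{(j)}.
\]
The $j$-th terms of the three sums have $L^2$ norms at most $\cK\cN$ times $c_j2^{j(1-r)}$, $c_j2^{-jr}$ and $2^{j(1-\beta-r)}$ respectively, with $(c_j)\in\ell^2$. The first have spectra in dyadic annuli, the second in dyadic balls, and the third are summable. The whole expression is therefore $O(\cK\cN)$ in $H^{r-1}$.

Finally, let $\rho=(1+r)/2$. By \eqref{h} and Lemma \ref{calc}(b),(e), we can write $h=T_fY+h_2$, where $f$ is a coefficient of degree zero and $\|h_2\|_{H^\rho}\lesssim(1+\cK)\cN$. We have $\partial_lT_f=T_{i\xi_lf}+T_{\partial_lf}$. By (a), the contributions of $h_2$ and $T_{\partial_lf}Y$ to $T_{\partial_iv_\sigma^l}\partial_lh$ go into $R'$. By (d), the remaining term is $T_gY+R'$.
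\end{proof}

\begin{proposition}\label{diag}
There are a function $W=(W_+,W_-)$ and scalar strain symbols $g_\pm$ of degree zero such that
\begin{equation}\label{W}
\partial_tW_\pm+iT_{H_\pm}W_\pm+(\Lambda_0W)_\pm=T_{g_\pm}W_\pm+R,
\end{equation}
and
\begin{equation}\label{WY}
\|W\|_{H^r}\lesssim\cN,\qquad \|W\|_{H^{-1}}\lesssim\cN^2+\|U\|_2,\qquad \|Y\|_{H^r}\lesssim\|W\|_{H^r}+\cN^2+\|U\|_2.
\end{equation}
\end{proposition}

\begin{proof}
In this proof, $g$ denotes strain symbols which may change from line to line.

\emph{Step 1: projection.} By Lemma \ref{calc}(e) and \eqref{ZR}, equation \eqref{Y} becomes
\[
\partial_tY+iT_{\cA}Y+\Lambda Y=\sum_\sigma T_{C_\sigma}Z_\sigma+R.
\]
Set $\psi_\pm=T_{\ell_\pm}Y$. Since $\ell_\pm\cA=H_\pm\ell_\pm$, Lemma \ref{calc}(c) gives $T_{\ell_\pm}T_\cA Y=T_{H_\pm}\psi_\pm+T_gY+R$. Also $T_{\partial_t\ell_\pm}Y=T_gY+R$. Using (b) for the source, we obtain
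\[
\partial_t\psi_\pm+iT_{H_\pm}\psi_\pm+(\Lambda_0\psi)_\pm=\sum_\sigma T_{\ell_\pm C_\sigma}Z_\sigma+T_gY+R.
\]

\emph{Step 2: removal of the rough sources.} For small $U$ we have $|H_\pm-v_\sigma\cdot\xi|\gtrsim|\xi|$. Hence
\[
q=q_{\pm,\sigma}=\frac{\ell_\pm C_\sigma}{i(H_\pm-v_\sigma\cdot\xi)}
\]
is a coefficient of degree $-1$. By Lemma \ref{Z},
\[
(\partial_t+iT_{H_\pm})T_qZ_\sigma=T_{\partial_tq}Z_\sigma+i\big(T_{H_\pm}T_q-T_qT_{v_\sigma\cdot\xi}\big)Z_\sigma+T_q(T_gY+R').
\]
The operator $T_{\partial_tq}$ has order $-r$, because $|\partial_tq|_{r-1}\lesssim\cN$. By (b) with $\rho=r$, and by (d), the right side equals $T_{\ell_\pm C_\sigma}Z_\sigma+T_gY+R$. So we set
\[
\tilde\psi_\pm=\psi_\pm-\sum_\sigma T_{q_{\pm,\sigma}}Z_\sigma,\qquad\text{and note that}\quad\|\tilde\psi-\psi\|_{H^1}\lesssim\cN^2.
\]

As $n$ is a gradient, $T_{e_+\ell_++e_-\ell_-}Y=(1-\Pi_5)Y$. Thus, by (b),
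\begin{equation}\label{rec}
Y=T_{e_+}\tilde\psi_++T_{e_-}\tilde\psi_-+E,\qquad \|E\|_{H^1}\lesssim\cN^2+\|U\|_2.
\end{equation}
We insert this into $T_gY$, using (d) for the main terms and (a), \eqref{sym} for $E$. The result is
\begin{equation}\label{tpsi}
\partial_t\tilde\psi_\pm+iT_{H_\pm}\tilde\psi_\pm+(\Lambda_0\tilde\psi)_\pm=T_{g_\pm}\tilde\psi_\pm+T_{g'_\pm}\tilde\psi_\mp+R,
\end{equation}
with scalar strain symbols $g_\pm,g_\pm'$ of degree zero.

\emph{Step 3: decoupling.} Let $p_\pm=g'_\pm/(i(H_\pm-H_\mp))$, a strain symbol of degree $-1$. By \eqref{sym}, $T_{p_\pm}$ has order $-r$, with norm $O(\cN)$. For each term $f\partial_iv$ of $p_\pm$,
\[
\partial_t(f\partial_iv)=\partial_i(f\partial_tv)-\partial_if\,\partial_tv+\partial_tf\,\partial_iv.
\]
Here $f\partial_tv$ is $O(\cK)$ in $C_*^0$, and the last two terms are $O(\cN^2)$ in $L^2\subset C_*^{-1}$. Hence $T_{\partial_tp_\pm}$ has order zero, with norm $O(\cK)$. By \eqref{tpsi}, $\|(\partial_t+iT_{H_\mp})\tilde\psi_\mp\|_2\lesssim\cN+\cR$. Lemma \ref{calc}(d) now gives
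\[
(\partial_t+iT_{H_\pm})T_{p_\pm}\tilde\psi_\mp=T_{g_\pm'}\tilde\psi_\mp+R.
\]
Define $W_\pm=\tilde\psi_\pm-T_{p_\pm}\tilde\psi_\mp$. Since $\|W-\tilde\psi\|_{H^1}\lesssim\cN^2$, we may replace $\tilde\psi$ by $W$ in the remaining zero order terms of \eqref{tpsi}. This proves \eqref{W}. The bounds \eqref{WY} follow from the definition of $W$ and from \eqref{rec}.
\end{proof}

\subsection{The symmetrizer}
Strain symbols are not controlled in $L^\infty$. The next lemma shows that, up to a bounded error, they are derivatives of small symbols along the bicharacteristics. We write $\{H,\phi\}=\partial_\xi H\cdot\partial_x\phi-\partial_xH\cdot\partial_\xi\phi$.

\begin{lemma}\label{corr}
Let $H$ be $H_+$ or $H_-$, and let $g$ be a scalar strain symbol of degree zero. There is a symbol $\phi(t,x,\xi)$ of degree zero, of class $C^1$ in $(t,x)$, such that
\[
|\phi|_r\lesssim\cN,\qquad |\phi|_1\lesssim\cK,\qquad \big|\partial_t\phi+\{H,\phi\}+g\big|_{L^\infty}\lesssim\cK.
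\]
\end{lemma}

\begin{proof}
We restrict all symbols to $\xi=(\cos\theta,\sin\theta)$. In this proof, $O(\cdot)$ denotes bounds in $L^\infty$ which also hold for each $\theta$-derivative.

\emph{Step 1: the strain is a derivative along the rays.} Let $V=\partial_\xi H$ and $\cV=\partial_t+V\cdot\nabla_x$. At $U=0$ we have $|V|^2=\gamma(1-\bar B)$, so $X_\sigma=V-v_\sigma$ stays away from zero. A trace-free symmetric $2\times2$ matrix is determined by its value on one nonzero vector. Therefore $\nabla v_\sigma$ is a linear function of $\delta_\sigma$, $\omega_\sigma$ and
\[
X_\sigma\cdot\nabla v_\sigma=\cV v_\sigma-A_\sigma,
\]
with coefficients analytic in $(U,\theta)$. Since $\delta_\sigma$, $\omega_\sigma$, $A_\sigma$ and $n$ are $O(\cK)$, there are analytic functions $f_0,f_1$ of $(U,\theta)$, with values in $\mathbb C^4$, such that
\[
g=-f_0\cdot\cV v+O(\cK),\qquad \xi^\perp\cdot\partial_xH=f_1\cdot\cV v+O(\cK).
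\]
For $\phi$ of degree zero, $\partial_\xi\phi=\xi^\perp\partial_\theta\phi$. It is thus enough to find $\phi$ with the first two stated bounds and
\begin{equation}\label{young}
\cV\phi=F\cdot\cV v+O(\cK),\qquad F=f_0(U,\theta)+f_1(U,\theta)\,\partial_\theta\phi.
\end{equation}

\emph{Step 2: construction.} Set $\phi_0=0$ and
\begin{equation}\label{recursion}
F_j=f_0(\Pi_jU,\theta)+f_1(\Pi_jU,\theta)\,\partial_\theta\phi_j,\qquad \phi_{j+1}=\phi_j+F_j\cdot\Delta_jv.
\end{equation}
Each step loses one derivative in $\theta$, which we recover by analyticity. Choose $\rho_0>0$ such that $f_0,f_1$ and their derivatives are holomorphic and bounded for $|U|<\rho_0$, $|\operatorname{Im}\theta|<2\rho_0$. Let
\[
\mathcal O_j=\Big\{|\operatorname{Im}x|<2^{-j},\ |\operatorname{Im}\theta|<\rho_0\Big(1+\frac1{j+1}\Big)\Big\}.
\]
The functions $\Pi_jU$ and $\Delta_jv$ have spectrum in a ball of radius $2^{j+1}$. So they are entire in $x$, and on $\mathcal O_j$ they satisfy
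\[
|\Pi_jU|\lesssim\cN,\qquad |\Delta_jv|\lesssim d_j:=\min(2^{-jr}\cN,\ 2^{-j}\cK).
\]
By induction, $\phi_j$ is holomorphic on $\mathcal O_j$. If $m_j$ is its sup norm there, Cauchy's inequality in $\theta$ gives
\[
m_{j+1}\le m_j+C\big(1+(j+1)^2m_j\big)2^{-jr}\cN.
\]
Hence $m_j\lesssim\cN$, uniformly in $j$.

On the fixed strip $|\operatorname{Im}\theta|<\rho_0/2$, and for $|\operatorname{Im}x|<2^{-j}$, it follows that $F_j=O(1)$. Cauchy's inequality in $x$ then gives, at real points,
\[
\nabla_x^l(\phi_{j+1}-\phi_j)=O(2^{jl}d_j),\qquad l=0,1,2.
\]
Consequently $\phi=\lim\phi_j$ exists, $|\phi|_r\lesssim\cN$ and $|\phi|_1\lesssim\cK$. Moreover,
\begin{equation}\label{Fj}
F_j-F=O(2^{-jr}\cN),\qquad \nabla_x\phi_j=O(j\cK).
\end{equation}

\emph{Step 3: the equation.} By \eqref{b2}, $\Delta_j\partial_{t,x}U=O(\cK)$ and $\Pi_j\partial_{t,x}U=O((j+1)\cK)$. Let $m_j'$ be the supremum of $|\partial_t\phi_j|$ over the points of $\mathcal O_j$ with real $x$. Differentiating \eqref{recursion} in time,
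\[
m'_{j+1}\le\big(1+C(j+1)^22^{-jr}\big)m_j'+C(j+1)^3\cK.
\]
Thus $m_j'\lesssim(j+1)^4\cK$, and $\cV F_j=O((j+1)^4\cK)$.

The series $\phi=\sum_jF_j\cdot\Delta_jv$ can be differentiated term by term, because $\partial_{t,x}v\in C([0,T];H^2)$ for a classical solution. We obtain
\[
\cV\phi-F\cdot\cV v=\sum_j\cV F_j\cdot\Delta_jv+\sum_j(F_j-F)\cdot\cV\Delta_jv.
\]
Since $\cV\Delta_jv=O(\cK)$, the bounds above and \eqref{Fj} show that the $j$-th terms are $O((j+1)^42^{-jr}\cK\cN)$. This proves \eqref{young}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{threshold}]
Consider first an interval on which $\cN\le\eps_1$. Let $d_\pm=\partial_\xi\cdot\partial_xH_\pm$. Up to a bounded symbol of size $O(\cK)$,
\[
g_\pm+\tfrac12d_\pm-r\,|\xi|^{-2}\xi\cdot\partial_xH_\pm
\]
is a strain symbol. Let $\phi_\pm$ be associated with it by Lemma \ref{corr}, and define
\[
a_\pm=|\xi|^re^{\phi_\pm},\qquad \Psi_\pm=T_{a_\pm}W_\pm.
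\]
Dropping the signs, we have $\big|a-|\xi|^r\big|_r\lesssim\cN$ and $\big|a-|\xi|^r\big|_1\lesssim\cK$. By the choice of $\phi$, the symbol
\[
\varsigma=\partial_ta+\{H,a\}+a\big(g+\tfrac12d\big),
\]
of degree $r$, satisfies $|\varsigma|_{L^\infty}\lesssim\cK$.

Apply Lemma \ref{calc}(c) to $i[T_H,T_a]$, and (d) to $T_aT_g$ and $T_dT_a$. From \eqref{W} and \eqref{WY} we get, with errors in $L^2$,
\[
\partial_t\Psi_\pm+\big(iT_{H_\pm}+\tfrac12T_{d_\pm}\big)\Psi_\pm=T_{\varsigma_\pm}W_\pm-T_{a_\pm}(\Lambda_0W)_\pm+O(\cR)=-(\Lambda_0\Psi)_\pm+O(\cR).
\]
In the last equality we used $|a_+-a_-|_{L^\infty}\lesssim\cN$. Apply the adjoint formula in (c) to $H-H|_{U=0}$. It shows that $iT_H-iT_H^*+T_d$ has norm $O(\cK)$ on $L^2$, so that
\[
\big|\operatorname{Re}\big((iT_H+\tfrac12T_d)\Psi_\pm,\Psi_\pm\big)\big|\lesssim\cK\|\Psi\|_2^2.
\]
Since $\|\Psi\|_2\lesssim\cN$, we conclude that, with $\lambda_0=\min(\mu,\kappa_0)$,
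\[
\frac12\frac d{dt}\|\Psi\|_2^2+\lambda_0\|\Psi\|_2^2\le C\cR\,\|\Psi\|_2.
\]

By Lemma \ref{strich} and \eqref{L2}, the integral of $\cR$ over any interval of length at most one is $O(\bar\cN^2+\eps)$. Hence $\|\Psi(t)\|_2\lesssim\eps+\bar\cN^2$, uniformly in $t$. Since $\|\Psi-T_{|\xi|^r}W\|_2\lesssim\cN^2$, the bounds \eqref{WY} give the same estimate for $\|Y\|_{H^r}$. Altogether,
\[
\bar\cN\le C\big(\eps+\nu+\bar\cN^2\big).
\]
Choose $\eps_1$ with $C\eps_1\le1/2$, and then $\eps_*$ with $4C\eps_*<\eps_1$. We may assume $C\ge1$. Since $\cN$ is continuous, we get $\cN\le2C(\eps+\nu)$ on the whole of $[0,T)$. Lemma \ref{strich} gives the bound on $\cK$, and Proposition \ref{cont} gives the last assertion.
\end{proof}

\subsection{Control of the vorticities}
Let
\[
X(t)=\|b\|_\infty+\|z\|_\infty+\|Y\|_\infty.
\]

\begin{lemma}\label{vlem}
There are $C_1\ge1$ and $C>0$ such that, as long as $\cN\le\eps_1$,
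\[
\|\omega(t)\|_\infty\le\|\omega_0\|_\infty+C\int_0^t\big(X\|\omega\|_\infty+X^2\big),\qquad
\|\omega(t)\|_2\le C_1\|\omega_0\|_2+C\int_0^tX\cN.
\]
\end{lemma}

\begin{proof}
The right sides of \eqref{vort} are bounded by $C(X\|\omega\|_\infty+X^2)$. Let $m(t)$ be the first claimed bound, and let $y_\sigma=\pm\omega_\sigma-m$, with the same sign for both phases. Then $y_\sigma(0)\le0$ and $D_\sigma y_\sigma+\alpha_\sigma y_\sigma\le\alpha_\sigma y_{\sigma'}$, where $\sigma'$ is the other phase. Since $\alpha_\sigma>0$, integration along the characteristics and Gronwall's lemma give $y_\sigma\le0$.

For the second bound, multiply \eqref{vort} by $\bar B\omega_S$ and $(1-\bar B)\omega_L$. The exchange terms, with their rates frozen at $\bar B$, contribute the dissipation $M\|\omega_S-\omega_L\|_2^2$. All other terms are $O\big(X\|\omega\|_2(\|\omega\|_2+\|n\|_2)\big)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
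We choose a large $K\ge2$, then a small $c_2>0$, and then $\eps_0$. The implicit constants below do not depend on these choices. Put
\[
p=c_2/\varpi,\qquad \vartheta=\frac{\beta}{2+\beta},\qquad T_1=e^{\vartheta p/4}.
\]
Let $T\le\min(T^*,T_1)$ be maximal such that, on $[0,T)$,
\begin{equation}\label{boot}
\|\omega\|_{L^2\cap L^\infty}\le4C_1\eps,\qquad \|\omega\|_\infty\le K\varpi.
\end{equation}
By Theorem \ref{threshold}, $T<T^*$, $\cN\lesssim\eps$, and $\|\cK\|_{L^6(I)}\lesssim\eps$ for $|I|\le1$.

\emph{Step 1: decay of the relative energy.} We have $\curl w=B\omega_S+L\omega_L+n\wedge z$. Hence $\|\curl w\|_2\le1$ and
\[
\int_I\|\curl w\|_\infty\,dt\le K\varpi+C\eps^2\le(K+C)\varpi.
\]
For $y\ge0$ and $k=1,2$, considering separately $y\ge e^{-p}$ and $y<e^{-p}$ shows that $y^{1-k/p}\le e^k(y+e^{-p})$. The Calder\'on--Zygmund inequality and interpolation give
\[
\|\nabla w\|_p\lesssim p\,\|\curl w\|_\infty^{1-2/p}\lesssim p\big(\|\curl w\|_\infty+e^{-p}\big).
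\]
Since $\|z\|_\infty\le1$, we also have $\|z\|^2_{2p/(p-1)}\le\|z\|_2^{2(1-1/p)}\lesssim\cE+e^{-p}$. Thus \eqref{energy} and \eqref{L2} yield
\[
\cE'+c_0\cE\le\Theta(t)\,(\cE+e^{-p}),\qquad \Theta=Cp\big(\|\curl w\|_\infty+e^{-p}\big).
\]
For $c_2$ small depending on $K$, and then $\eps_0$ small, we have $\int_I\Theta\le c_0/2$ whenever $|I|\le1$. By Gronwall's lemma,
\begin{equation}\label{floor}
\cE(t)\lesssim\eps^2e^{-c_0t/2}+e^{-p}.
\end{equation}

\emph{Step 2: integrability of $X$.} The norms of $b$, $z$ and $Y$ in $C_*^{-2}$ are $O(\cE^{1/2})$. Interpolating with $C_*^\beta$, we get $X\lesssim\cE^{\vartheta/2}\cK^{1-\vartheta}$. So
\[
\|X\|_{L^2([t,t+1]\cap[0,T])}\lesssim\eps e^{-c_0\vartheta t/4}+e^{-\vartheta p/2}.
\]
Now $T\le e^{\vartheta p/4}$. Also $e^{-\vartheta p/4}\le\eps$ if $\eps_0$ is small, because $\varpi\le2\eps$. Summing over unit intervals, we find
\[
\int_0^TX\,dt\lesssim\eps,\qquad \int_0^TX^2\,dt\lesssim\eps^2.
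\]

\emph{Step 3: conclusion.} Lemma \ref{vlem} and Gronwall's lemma give
\[
\|\omega\|_\infty\le2\|\omega_0\|_\infty+C\eps^2\le C_2\varpi,\qquad \|\omega\|_2\le C_1\|\omega_0\|_2+C\eps^2,
\]
where $C_2\ge1$ does not depend on $K$. With $K=2C_2$ and $\eps_0$ small, both inequalities in \eqref{boot} are strictly improved. Therefore $T=T_1<T^*$. Finally, \eqref{decay} follows from \eqref{floor} and $\|(b,z)\|_\infty\lesssim\cE^{\vartheta/2}\cN^{1-\vartheta}$.
\end{proof}

\begin{remark}
The change of variables $(B,v)\mapsto(B,\epsilon^{-1}v)(t/\epsilon,x)$ replaces $(\gamma,M,k_B)$ by $(\gamma/\epsilon^2,M/\epsilon,k_B/\epsilon)$. In this regime of strong relaxation and low Mach number, Theorem \ref{main} applies to smooth initial velocities of any fixed size, with $B_0-\bar B=O(\epsilon)$ in $H^3$. The lifespan is then at least $\epsilon e^{c/\epsilon}$, with $c$ depending on the size of the data.
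\end{remark}

\begin{remark}
The only restriction on time comes from the term $e^{-p}$ in \eqref{floor}. It accounts for the set, of exponentially small measure, where the strain may exceed the drag rate. We have not been able to remove it. By Theorem \ref{threshold}, global existence for small data would follow from a uniform smallness bound on the vorticities alone.
\end{remark}

\section{The three dimensional case}

Theorem \ref{main} is specific to the plane. To see this we use a recent result, which plays no role in the previous sections. It is due to OpenAI \cite{OAI}, and we quote it from the exposition of Zheng \cite{Zheng}; see \cite{ABC} for the torus. \emph{There is a divergence free $w_0\in C_c^\infty(\R^3)$ whose smooth Euler solution $w^E$ has a finite lifespan $T_E$, with $\limsup_{t\uparrow T_E}\|\nabla w^E(t)\|_\infty=\infty$.}

\begin{proposition}
Let $d=3$, let $w_0$ be as above, and let $\epsilon>0$. System \eqref{sys}, with data $B_0=\bar B$ and $v_{S,0}=v_{L,0}=\epsilon w_0$, has a classical solution on $[0,T]$ if and only if $T<T_E/\epsilon$.
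\end{proposition}

\begin{proof}
For $T<T_E/\epsilon$, take \eqref{euler} with $w(t,x)=\epsilon w^E(\epsilon t,x)$. Conversely, for any classical solution on $[0,T]$, the function $B$ stays in a compact subset of $(0,1)$. Since $\Gamma\log(B/\bar B)\le0$, the second identity in \eqref{energy} gives $\cE'\le C(1+\|\nabla w\|_\infty)\cE$. As $\cE(0)=0$, we get $B=\bar B$ and $z=0$. By \eqref{weq}, $w$ is a Lipschitz solution of the Euler equations on $[0,T]$. It coincides with $\epsilon w^E(\epsilon t,x)$ by uniqueness, and so $T<T_E/\epsilon$.
\end{proof}

Thus, in three dimensions, smooth perturbations of size $\epsilon$ can break down at a time of order $1/\epsilon$, whatever the strength of the drag and of the reaction.

\end{document}
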